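\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Two-Grid Methods for the Helmholtz Equation with High Wave Number: Exact Dispersion Matching and Uniform Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study geometric two-grid methods for the Helmholtz equation in dimension $d\ge2$, with a fixed number of points per wavelength on both grids and no artificial damping. We first prove that a mismatch $\delta$ between the dispersion relations of the two grids forces at least $ck\delta$ iterations, for any local smoother and any Krylov acceleration. For scalar schemes with coarsening ratio $b$, the mismatch can vanish only if the coarse stencil is at least $2b^{d-1}+1$ points across. We then construct a method that converges uniformly in the wave number $k$. It has one unknown per coarse cell or vertex, and its stencils have fixed size except along boundaries and interfaces. The result covers finite differences and finite elements in piecewise smooth media, with or without trapping, for all $k$ outside a set of small measure. For finite differences any fixed number above two of coarse points per wavelength suffices, no wave number is excluded in layered media, and the bound on the stencil is attained.
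\end{abstract}

\section{Introduction}\label{s1}

Multigrid methods lose their efficiency on the Helmholtz equation when the wave number $k$ grows and the number of points per wavelength is kept fixed. Waves have slightly different lengths on the two grids, so that after many wavelengths the coarse correction has the wrong phase; see \cite{EEO,SAB}. In one dimension Ernst and Gander \cite{EG} removed this defect by modifying the wave number on the coarse grid. In higher dimensions a fixed stencil cannot reproduce the continuous dispersion relation \cite{BS}, and the practice has been to minimize the mismatch between the grids. This is done by Stolk, Ahmed and Bhowmik \cite{SAB}, and more recently in \cite{CGX,St,YT,FWZ}. These methods are effective, but they are supported by Fourier analysis and experiments, and Yovel and Treister \cite{YT} predict heuristically that each has a critical problem size. Rigorous two-level results let either the coarse resolution or the coarse basis grow with $k$. The condition $k^2H\le C$ on the coarse mesh size is used in \cite{GN}. Galkowski, Spence and Tournier \cite{GST} obtain $O(\log k)$ iterations for degree $p$ when $(kH)^{2p}$ times the norm of the solution operator is small. Bounded iteration counts are known with degree of order $\log k$ \cite{GS}, and with multiscale coarse spaces whose patches or local dimensions grow with $k$ \cite{LXZZ,MASZ}. To our knowledge it has remained open whether a coarse grid scheme with a fixed stencil can give uniform convergence for heterogeneous problems with absorbing boundaries in dimension $d\ge2$.

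In this paper we show that it can, if wider stencils are allowed at a vanishing fraction of the nodes, and we determine how wide the fixed stencil must be. We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of $k$, the mesh size $h$, the data and the iteration index, and $X\simeq Y$ if also $Y\lesssim X$. First we prove that, for a suitable right hand side $f$, every two-grid method with local components satisfies
\[
\norm{f-Au_m}\ge\Big(1-\frac{Cm}{k\delta}\Big)\norm{f}
\]
after $m$ iterations. Here $kh$ is fixed and $\delta$ measures the dispersion mismatch in a homogeneous part of the medium. For scalar schemes and $H=2h$, the mismatch is bounded below unless the coarse stencil is at least five points across in two dimensions and nine in three. Then we construct a sparse prolongation for which the error satisfies
\[
\norm{e_m}\lesssim (q+Ch^s)^{m-1}\norm{e_0}.
\]
Here $q<1$ is the contraction factor of the smoother on the unknowns that do not belong to the coarse grid, and $s$ is the piecewise smoothness of the medium. For $s$ large enough this holds for all $k\le t_*/h$ outside a set of small measure, where $t_*$ is a constant. No assumption on the rays or on discrete stability is needed. There is no conflict with \cite{BS}: the coarse grid has to reproduce only the dispersion surface of the fine grid, and this is the zero set of a trigonometric polynomial.

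For constant coefficients our coarse stencil is the one of the total reduction method of Schr\"oder and Trottenberg \cite{ST}. Related symbol-based transfer operators are used for Toeplitz matrices \cite{HS}, including the constant coefficient Helmholtz equation \cite{FH}. Total reduction relies on commuting operators, which variable coefficients and general boundaries destroy. Our main technical step is to show that a power of a local determinant compensates for this to any algebraic order.

Section~\ref{s2} describes the discretizations and the cycle. Section~\ref{s3} bounds the convergence factor in terms of a defect of the transfer operators. The lower bounds are proved in Section~\ref{s4}. The prolongation is built in Section~\ref{s5}, and Section~\ref{s6} contains the stability estimates and the convergence theorems. Section~\ref{s7} works out the five-point scheme, and Section~\ref{s8} summarizes the results and their limits.

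\section{The model problem and the two-grid method}\label{s2}

\subsection{The boundary value problem}
Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain with boundary $\Gamma_D\cup\Gamma_I$. For $k\ge1$ consider
\begin{equation}\label{bvp}
-\Delta u-k^2\eta u=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma_D,\qquad \partial_\nu u-\ii ku=0\ \text{ on }\Gamma_I,
\end{equation}
where $0<\eta_0\le\eta\le1$. We assume that $\Omega$ is divided into finitely many Lipschitz subdomains, on each of which $\eta$ is the restriction of a function in $C^s(\mathbb R^d)$, $s>0$.

\medskip\noindent\textbf{Notation.}
Functions in $C^s$ have bounded derivatives up to order $\lceil s\rceil-1$, and those of top order are H\"older continuous with exponent $s+1-\lceil s\rceil$. We put $s_1=\min(s,1)$. The Euclidean norm and its operator norm are denoted by $\norm{\cdot}$, and $Q_L=\{-L,\dots,L\}^d$. For $v$ on $\mathbb Z^d$ let $\wh v(\theta)=\sum_cv(c)e^{-\ii c\cdot\theta}$. We say that $\wh v$ has \emph{degree} at most $L$ if $v$ is supported in $Q_L$. Its \emph{width} in direction $l$ is $\max c_l-\min c_l$ over the support of $v$.

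\subsection{The discretizations}
Fix an integer $b$. Let $n$ be a multiple of $b$ and put $h=1/n$, $H=bh$ and $t=kh$. Both discretizations below give a system $Au=f$ of size $N$ with
\begin{equation}\label{A}
A=K-t^2M-\ii tB=\begin{pmatrix}A_{FF}&A_{FC}\\A_{CF}&A_{CC}\end{pmatrix}.
\end{equation}
The matrices $K,M,B$ are real, symmetric, positive semidefinite and independent of $k$, and $K,B,M,M^{-1}$ are bounded uniformly in $h$. The $C$-unknowns are those kept on the coarse grid, and the $F$-unknowns are the others.

\medskip\noindent\textbf{Finite differences.}
Let $b\ge2$ and $\Omega=(0,1)^d\setminus\overline O$, where the obstacle $O$ lies compactly in the cube and may be empty. Let $\Gamma_D=\partial O$. The nodes are the centres of the $n^d$ cubes of side $h$, and grid functions vanish at nodes in $\overline O$. The form $v^*Kv$ is the sum of $|v_i-v_j|^2$ over pairs of neighbouring nodes. The diagonal matrix $M$ holds the nodal values of $\eta$, and the diagonal matrix $B$ counts the faces of each small cube that lie on $\Gamma_I$.

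Group the nodes into cells of $b^d$ nodes. In each cell choose a real orthonormal basis of the functions on its free nodes whose first vector is constant, with the same choice in all complete cells. The coefficient of the first vector is the $C$-unknown. Thus the $F$-unknowns describe the functions with zero cell means.

\medskip\noindent\textbf{Finite elements.}
Take a fixed, possibly unstructured mesh of $\Omega$ that resolves $\Gamma_D$ and the subdomains. Its elements are images of $[0,1]^d$, or of $\{0\le x_1\le\dots\le x_d\le1\}$, under diffeomorphisms that are smooth up to the boundary. Refine the reference elements by the grid $h\mathbb Z^d$, or by its Kuhn triangulation, and assume that the resulting meshes conform. Use Lagrange elements of a fixed degree $p$ with $bp\ge2$. Then $K,M,B$ are the stiffness, weighted mass and boundary mass matrices multiplied by $h^{2-d}$, $h^{-d}$ and $h^{1-d}$. The $C$-unknowns are the values at the vertices of the mesh with step $H$.

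\medskip
From now on $t\le t_*$. For finite elements $t_*$ is a sufficiently small constant. For finite differences it is any constant with
\begin{equation}\label{nyq}
t_*<2\sin\frac{\pi}{2b}.
\end{equation}
Discrete plane waves $e^{\ii\xi\cdot j}$ satisfy $\sum_l4\sin^2(\xi_l/2)=t^2\eta$. Hence \eqref{nyq} gives $|\xi_l|<\pi/b$, which is the sampling limit of two coarse cells per discrete wavelength.

\begin{lemma}\label{lprop}
Both discretizations have the following properties.
\begin{itemize}
\item[\rm(P1)] $A=A^T$, $\norm A,\norm K\le C_A\lesssim1$ and $N\simeq h^{-d}$. A ball of radius $\ell\ge1$ in the graph of $A$ contains $O(\ell^d)$ unknowns.
\item[\rm(P2)] $\re v^*A_{FF}v\ge\lambda\norm v^2$ with a constant $\lambda\in(0,C_A)$.
\item[\rm(P3)] All but $O(h^{1-d})$ unknowns lie in a bounded number of disjoint patches. A patch has a set of cells $\Lambda\subset\mathbb Z^d$ and a fixed finite set of types $\I=\I_F\cup\I_C$. The pairs $(c,i)\in(\Lambda+Q_1)\times\I$ label distinct unknowns, consistently with the splitting, and those with $c\in\Lambda$ form the patch. For $c\in\Lambda$, the only nonzero entries in column $(c,i)$ of $A$ are
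\[
A_{(c+y,i'),(c,i)}=a_y(Hc)_{i'i},\qquad y\in Q_1,
\]
where the matrix functions $a_y$ are uniformly bounded in $C^s(\mathbb R^d)$. If
\[
\wh A(x,\theta)=\sum_ya_y(x)e^{-\ii y\cdot\theta},\qquad \Phi(x,\theta)=\det\wh A_{FF}(x,\theta),
\]
then for $c\in\Lambda$ and real $\theta$ the value $\Phi(Hc,\theta)$ lies within $O(h^{s_1})$ of a real number that is at least $\lambda^{|\I_F|}$.
\end{itemize}
\end{lemma}
\begin{proof}
(P1) is immediate. For finite differences, drop from $v^*Kv$ the edges between different cells. The graph Laplacian of a cell has second eigenvalue $4\sin^2(\pi/2b)$. This gives (P2) with $\lambda=4\sin^2(\pi/2b)-t_*^2$, also in cells cut by $O$, since extension by zero preserves a zero sum. For each subdomain let $\Lambda$ consist of the cells that lie inside it together with their neighbours. All other cells are within $O(h)$ of finitely many Lipschitz surfaces. The symbol $\wh A_{FF}(Hc,\theta)$ is Hermitian and at least $\lambda$ by the same cellwise inequality. This proves (P3).

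For finite elements, the $H^1$ seminorm on a coarse element is a norm on the discrete functions that vanish at its vertices. Scaling gives $K_{FF}\gtrsim I$, hence (P2) for small $t_*$. Use one patch for each element of the fixed mesh. A node belongs to cell $c$ if its reference coordinates lie in $H(c+[0,1)^d)$, and $\Lambda$ consists of the cells that lie in the interior together with their neighbours. The entries of $a_y(x)$ are integrals of fixed polynomials against the pulled-back coefficients, extended to $\mathbb R^d$ and evaluated at $x+O(h)$. They are therefore bounded in $C^s$. Freezing the coefficients at $x=Hc$ changes them by $O(h^{s_1})$. The frozen symbol is Hermitian, and its $FF$ block is bounded below by the same elementwise inequality. We take $\lambda$ small enough to serve for both bounds.
\end{proof}

\subsection{The two-grid method}
The prolongation, the restriction and the coarse matrix are
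\[
P=\begin{pmatrix}X\\Z\end{pmatrix},\qquad R=\begin{pmatrix}\wt X\\\wt Z\end{pmatrix}^{T},\qquad A_H=RAP,
\]
where $Z$ and $\wt Z$ are square. One cycle consists of the two steps
\begin{align}
u&\leftarrow u+PA_H^{-1}R(f-Au),\label{cgc}\\
u_F&\leftarrow u_F+S(f-Au)_F.\label{smooth}
\end{align}
The smoother $S$ is any matrix with $\norm{I-SA_{FF}}\le q$ for a constant $q<1$. By (P2),
\begin{equation}\label{q0}
\norm{I-\omega A_{FF}}\le q_0:=(1-\lambda^2/C_A^2)^{1/2}\qquad\text{for }\omega=\lambda/C_A^2.
\end{equation}
So a single Richardson step $S=\omega I$ is admissible, and $\nu$ steps give $q=q_0^\nu$. We denote the error after $m$ cycles by $e_m$, so that the residual is $Ae_m$.

\section{A priori convergence estimate}\label{s3}

In this section we use the block elimination of reduction-based multigrid; see \cite{MMRS}. The quantities that matter are
\[
\rho=\norm{A^{-1}},\qquad E=A_{FF}X+A_{FC}Z,\qquad \wt E=A_{FF}\wt X+A_{FC}\wt Z,
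\]
and the defects $\eps=\norm E$ and $\wt\eps=\norm{\wt E}$. The usual choice is $Z=I$. We need only that $Z$ is well conditioned, and this freedom will be used in Section~\ref{s5}.

\begin{theorem}\label{tabs}
Let $A$ be invertible, and let $X,\wt X,Z^{\pm1},\wt Z^{\pm1}$ be uniformly bounded. If $\rho\eps\wt\eps$ is sufficiently small, then $\norm{A_H^{-1}}\lesssim\rho$, and for $m\ge1$
\begin{equation}\label{abs}
\norm{e_m}\lesssim(1+\rho\wt\eps)\gamma^{m-1}\norm{e_0},\qquad
\norm{Ae_m}\lesssim(1+\rho\eps)\gamma^{m-1}\norm{Ae_0},
\end{equation}
where $\gamma=q+C\rho\eps\wt\eps$.
\end{theorem}
\begin{proof}
Let $T=\left(\begin{smallmatrix}I&X\\0&Z\end{smallmatrix}\right)$ and define $\wt T$ likewise. These matrices and their inverses are bounded, and
\begin{equation}\label{block}
\wt T^TAT=\begin{pmatrix}A_{FF}&E\\\wt E^T&A_H\end{pmatrix}.
\end{equation}
The inverse of the Schur complement $A_H-\wt E^TA_{FF}^{-1}E$ is a block of the inverse of \eqref{block}, so its norm is $O(\rho)$. Since $\norm{\wt E^TA_{FF}^{-1}E}\le\eps\wt\eps/\lambda$, a Neumann series gives $\norm{A_H^{-1}}\lesssim\rho$.

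Write $e_m=T(w_m,v_m)$. Step \eqref{cgc} changes only $v$ and step \eqref{smooth} changes only $w$. By \eqref{block},
\[
v_m=-A_H^{-1}\wt E^Tw_{m-1},\qquad w_m=(I-SG)w_{m-1},\qquad G:=A_{FF}-EA_H^{-1}\wt E^T.
\]
As $\norm S\le2/\lambda$, we have $\norm{I-SG}\le\gamma$. The first estimate follows.

For the second, write $\wt T^TAe_0=(g_1,g_2)$. Then $Gw_0=g_1-EA_H^{-1}g_2$ and $\norm{G^{-1}}\le2/\lambda$. Hence $\norm{w_0}\lesssim(1+\rho\eps)\norm{Ae_0}$. For $m\ge1$,
\[
\wt T^TAe_m=\big(A_{FF}w_m-EA_H^{-1}\wt E^Tw_{m-1},\ \wt E^T(w_m-w_{m-1})\big),
\]
so $\norm{Ae_m}\lesssim\norm{w_{m-1}}\le\gamma^{m-1}\norm{w_0}$.
\end{proof}

For small $t$ the classical smoother, which relaxes all unknowns, may be used instead.

\begin{proposition}\label{pjac}
In the setting of Theorem~\ref{tabs} let $R=P^T$, and replace \eqref{smooth} by $u\leftarrow u+C_A^{-1}(f-Au)$. If $t+\rho\eps$ is sufficiently small, then \eqref{abs} holds with $\gamma=1-\lambda/(2C_A)$.
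\end{proposition}
\begin{proof}
Note that $\eps\le C_A\rho\eps$. The first block row of $T^{-1}$ is
\[
W=(I,\,-XZ^{-1})=(I,\,K_{FF}^{-1}K_{FC})+O(t+\eps).
\]
By \eqref{block}, the residual after the coarse correction is $W^TGw_{m-1}$. Therefore
\[
w_m=(I-C_A^{-1}WW^TG)w_{m-1},\qquad WW^TG=K_{FF}^{-1}(K^2)_{FF}+O(t+\rho\eps).
\]
We have $\lambda K_{FF}\le K_{FF}^2\le(K^2)_{FF}\le C_AK_{FF}$. So the leading term is self-adjoint in the inner product of $K_{FF}$, with spectrum in $[\lambda,C_A]$. Thus $w_m$ contracts by the factor $\gamma$ in a norm that is uniformly equivalent to $\norm\cdot$. Finally $\norm{e_m}\lesssim\norm{w_{m-1}}$ because $\rho\eps\lesssim1$, and $w_0$ is bounded as before.
\end{proof}

\section{Dispersion analysis}\label{s4}

Here we ask what any uniformly convergent method must do. The coarse matrix need not have the form $RAP$ in this section.

\subsection{Local methods and their dispersion mismatch}
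Suppose that the medium and the grids are homogeneous on a cube of cells, which we take to be $Q_L$ with $L\simeq1/h$. Each cell carries fine unknowns indexed by $\I$ and coarse unknowns indexed by $\I_C$. Fix $r\ge1$. A matrix acting on or between the two grids is called \emph{local} if, on vectors supported in $Q_{L-r}$, it is a convolution with a matrix stencil supported in $Q_r$. The stencil may depend on $k$ and $h$ in any way. Nothing is assumed outside the cube.

Let $A$ and $A_H$ be local, with symbols $\wh A(\theta)$ and $\wh A_H(\theta)$. Assume that $A_H$ is invertible and that $\tau=\det\wh A_H$ is not identically zero. The fine dispersion surface, assumed nonempty, and the mismatch are
\begin{equation}\label{delta}
\Sigma=\{\theta\in\mathbb R^d:\det\wh A(\theta)=0\},\qquad
\delta=\frac{\max_\Sigma|\tau|}{\max_{\mathbb R^d}|\tau|}.
\end{equation}
Thus $\delta=0$ exactly when every wave vector that propagates on the fine grid also propagates on the coarse grid.

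In the direct sum of the fine and coarse spaces let $\K_0(f)=\operatorname{span}\{f\}$. Let $\K_{j+1}(f)$ be spanned by $\K_j(f)$ and its images under $A_H^{-1}$ and all local matrices. Consider a cycle with local transfers and a bounded number of local smoothing steps. Started from zero, $m$ cycles produce a vector in $\K_{Cm}(f)$. The same is true with GMRES or flexible GMRES acceleration, and with Krylov smoothers. Intermediate grids are covered too, since their vectors can be stored as fine grid vectors.

\subsection{A lower bound for the number of iterations}
Put $D=r|\I_C|$, which bounds the degree of $\tau$.

\begin{lemma}\label{lfilter}
Let $\delta>0$, and let $\theta_0\in\Sigma$ attain the maximum in \eqref{delta}. There is a trigonometric polynomial $\psi$ of degree at most $D+J$, with $J\lesssim1/\delta$, such that $|\tau\psi|\le1$ on $\mathbb R^d$ and $(\tau\psi)(\theta_0)=1$.
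\end{lemma}
\begin{proof}
Normalize $\max|\tau|=1$. The function $\phi(\xi)=\tau(\theta_0+\xi)\tau(\theta_0-\xi)/\tau(\theta_0)^2$ is even, equals $1$ at $0$, and has second derivatives of size $O(\delta^{-2})$. Hence $|\phi(\xi)|\le1+C_1\delta^{-2}|\xi|_\infty^2$. For $J\ge2$ the Fej\'er kernel satisfies
\[
F_J(x):=\frac1{J^2}\sum_{j,j'=1}^J\cos((j-j')x)=\frac{\sin^2(Jx/2)}{J^2\sin^2(x/2)}\le\frac1{1+c_1J^2x^2},\qquad|x|\le\pi,
\]
with an absolute constant $c_1>0$. Indeed, for $|x|\ge2\pi/J$ we have $F_J\le\pi^2/(Jx)^2$. For $|x|\le2\pi/J$ the terms with $|j-j'|\le J/2$ give $1-F_J\gtrsim J^2x^2$. Take the least $J\ge2$ with $c_1J^2\ge C_1\delta^{-2}$, and define $\psi$ by $(\tau\psi)(\theta_0+\xi)=\phi(\xi)\prod_lF_J(\xi_l)$.
\end{proof}

\begin{theorem}\label{tlow}
Let $\delta>0$. For every $m\ge1$ there is $f\ne0$ such that all fine grid vectors $u\in\K_m(f)$ satisfy
\begin{equation}\label{low}
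\norm{f-Au}\ge\Big(1-\frac{Cm}{\delta L}\Big)\norm f.
\end{equation}
The constant depends only on $d$, $r$ and $|\I_C|$.
\end{theorem}
\begin{proof}
Let $L'=L-r-m(3D+J)$. If $L'<0$ there is nothing to prove, for $C$ large enough. Otherwise choose a unit vector $\zeta$ with $\zeta^*\wh A(\theta_0)=0$. Let $g(c)=e^{\ii c\cdot\theta_0}$ on $Q_{L'}$ and $g=0$ elsewhere, and define $f$ by
\[
\wh f=(\tau\psi)^m\,\wh g\,\zeta.
\]
By Lemma~\ref{lfilter} and Parseval's identity, $\norm f\le(2L'+1)^{d/2}$ and $\zeta^*\wh f(\theta_0)=(2L'+1)^d$.

We claim that for $j\le m$ every element of $\K_j(f)$ is supported in the cube and has Fourier transform $\tau^{m-j}w$, where $w$ has degree at most $L'+m(D+J)+2Dj$. Any vector of this form is supported in $Q_{L-r}$. The claim holds for $j=0$. Suppose it holds for some $j<m$. A local matrix with symbol $V$ maps $\tau^{m-j}w$ to $\tau^{m-j-1}(\tau Vw)$, which has the required form. If $w$ belongs to the coarse grid, the vector with transform $\tau^{m-j-1}\adj(\wh A_H)w$ also has the required form, and $A_H$ maps it to $\tau^{m-j}w$. By uniqueness it is the result of the coarse solve. This proves the claim.

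Consequently $f-Au$ is supported in $Q_L$, and its transform is $\wh f-\wh A\wh u$. By the choice of $\zeta$ and the Cauchy--Schwarz inequality,
\[
(2L'+1)^d=\zeta^*(\wh f-\wh A\wh u)(\theta_0)\le(2L+1)^{d/2}\norm{f-Au}.
\]
Hence $\norm{f-Au}/\norm f\ge(L'/L)^{d/2}\ge1-d(L-L')/L$, and $L-L'\lesssim m/\delta$.
\end{proof}

\begin{remark}
(a) When $\tau/\max|\tau|$ has gradient of size one near $\Sigma$, the number $\delta L$ measures the phase difference between the grids accumulated across the cube. The theorem shows that it must stay bounded if the iteration count is to stay bounded. This agrees with the heuristic rule of \cite{YT}.

(b) Solves with other local matrices, such as a shifted Laplacian or a Gauss--Seidel factor, can be included by multiplying $\tau$ by the determinants of their symbols.
\end{remark}

\subsection{The width of a matching stencil}
Now let the fine scheme be scalar, with symbol $\sigma(\xi)$ on the fine lattice. Let each cell have $b^d$ nodes, $b\ge2$, and one coarse unknown. The plane waves with $b\xi=\theta$ modulo $2\pi$ diagonalize $\wh A(\theta)$, so
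\begin{equation}\label{norm}
\det\wh A(b\xi)=\prod_{j\in\{0,\dots,b-1\}^d}\sigma(\xi+2\pi j/b).
\end{equation}
We assume that
\begin{equation}\label{sig}
\sigma\text{ is real, changes sign, and vanishes only in }(-\pi/b,\pi/b)^d\text{ modulo }2\pi.
\end{equation}
For the difference scheme of Section~\ref{s2} this follows from \eqref{nyq}.

\begin{lemma}\label{lwidth}
If \eqref{sig} holds and $\delta=0$, then $\tau$ has width at least $2b^{d-1}$ in every direction.
\end{lemma}
\begin{proof}
Consider the last direction and write $\xi=(\xi',\xi_d)$. The complement of the cube in \eqref{sig} is connected in the torus, so we may assume that $\sigma>0$ there. Since $\sigma$ is negative somewhere, $\sigma(\xi',\cdot)$ has at least two zeros for all $\xi'$ in an open set $U$.

Trigonometric polynomials form a unique factorization domain. The polynomial $\tau_b(\xi)=\tau(b\xi)$ vanishes at all real zeros of $\sigma$. Let $g$ be the product of the distinct irreducible factors of $\sigma$ that have a real zero and divide $\tau_b$. If an irreducible factor $g_1$ of $\sigma$ does not divide $\tau_b$, then by Gauss's lemma the ideal $(g_1,\tau_b)$ contains a nonzero trigonometric polynomial in $\xi'$ alone. The real zeros of $g_1$ therefore lie over a null set of points $\xi'$. Thus $g(\xi',\cdot)$ has two zeros for almost all $\xi'\in U$, without vanishing identically. So $g$ has width at least $2$.

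Each of the $b^d$ translates $g(\cdot+2\pi j/b)$ divides $\tau_b$, by periodicity. Every irreducible factor of a translate has a real zero, and all its real zeros lie in the corresponding translate of the open cube. These cubes are disjoint, so the translates of $g$ are pairwise coprime. Their product divides $\tau_b$. Widths add under multiplication, so $\tau_b$ has width at least $2b^d$.
\end{proof}

\begin{theorem}\label{twidth}
Let $t=kh$ and $\sigma$ be fixed and satisfy \eqref{sig}. Suppose that the stencil of $A_H$ has width less than $2b^{d-1}$ in some direction. Then $\delta\gtrsim1$, however its entries are chosen. Hence no local method can halve the residual for all $f$ in fewer than $ck$ iterations, where $c>0$ is independent of $k$.
\end{theorem}
\begin{proof}
The polynomials $\tau$ of degree at most $r$ with $\max|\tau|=1$ that satisfy the restriction on the width form a compact set. On this set $\delta$ is continuous, and it is positive by Lemma~\ref{lwidth}. Apply Theorem~\ref{tlow} with $L\simeq k$.
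\end{proof}

\begin{remark}
The theorem covers all $9$-point and $27$-point coarse stencils, and also stencils with $7^d$ points for $b=4$, as in \cite{YT}. Optimization can make $\delta$, and hence $c$, very small. The result is therefore consistent with the good performance reported on problems of practical size.
\end{remark}

\section{The prolongation operator}\label{s5}

The defect $E$ vanishes if $X=-A_{FF}^{-1}A_{FC}Z$. For $Z=I$ this matrix is in general dense, and truncating it with error $h^s$ leads to stencils of radius $O(\log(1/h))$ everywhere. We choose $Z$ so that the tails cancel. The idea of combining coarse data to shorten the tails of a basis also underlies super-localization \cite{HP}. Here the combination is explicit and we can prove that it is stable.

Let $\kappa=\lceil s\rceil$. If all the functions $a_y$ in (P3) are constant, let instead $\kappa=1$; in that case $s$ may be taken arbitrarily large. On each patch put
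\begin{equation}\label{z}
\Phi(x,\theta)^{2\kappa-1}=\sum_{y\in Q_r}z_y(x)e^{-\ii y\cdot\theta},\qquad r=(2\kappa-1)|\I_F|,
\end{equation}
with $z_y=0$ for $y\notin Q_r$. The matrix $Z$ is block diagonal. It is the identity on the $C$-unknowns outside the patches. For each patch and each $i\in\I_C$ it has the block
\[
Z_{(c',i),(c,i)}=z_{c'-c}(Hc),\qquad c,c'\in\Lambda.
\]

A $C$-unknown $j=(c,i)$ is called \emph{regular} if $c+Q_r\subset\Lambda$, and then we set $\mathcal D_j=(c+Q_r)\times\I_F$. Every other $C$-unknown $j$ is \emph{exceptional}. For these, $\mathcal D_j$ is the set of $F$-unknowns within graph distance $\ell$ of the support of the column $Z_j$, where $\ell\simeq\log(1/h)$ is the least integer with $q_0^\ell\le h^{s+d}$. In both cases the column $X_j$ is supported in $\mathcal D_j$ and solves
\begin{equation}\label{loc}
(A_{FF}X_j+A_{FC}Z_j)\big|_{\mathcal D_j}=0.
\end{equation}
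This problem has a unique solution by (P2). The construction uses only the entries of $A$, and no derivatives of the coefficients.

\begin{lemma}\label{lZ}
For sufficiently small $h$ we have $\norm Z+\norm{Z^{-1}}\lesssim1$.
\end{lemma}
\begin{proof}
The entries of $Z$ are bounded, and so is the number of nonzeros in each row and column. Hence $\norm Z\lesssim1$. By (P3) there is a constant $c_2>0$ with $\re\Phi(Hc,\theta)^{2\kappa-1}\ge c_2$ for $c\in\Lambda$ and small $h$.

Consider one block and a vector $v$ on $\Lambda$. Let $v_Q$ be its restriction to a cube $Q$ of $J^d$ cells, $J>r$. Freezing $x$ at a cell of $Q\cap\Lambda$ and using Parseval's identity gives
\[
\re v_Q^*Zv_Q\ge\big(c_2-C(JH)^{s_1}\big)\norm{v_Q}^2.
\]
Sum over all translates of $Q$. Two cells with $c'-c\in Q_r$ lie together in $J^d(1+O(1/J))$ of them. Therefore
\[
\re v^*Zv\ge\big(c_2-C(JH)^{s_1}-C/J\big)\norm v^2.
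\]
Fix $J$ large and then take $h$ small.
\end{proof}

\begin{lemma}\label{lE}
We have $\norm E\lesssim h^s$ and $\norm X\lesssim1$.
\end{lemma}
\begin{proof}
We argue in four steps.

\textbf{Step 1. Quasi-optimality of the local problems.}
Let $X_j^\circ=-A_{FF}^{-1}A_{FC}Z_j$ and let $Y$ be supported in $\mathcal D_j$. By (P2) and \eqref{loc}, C\'ea's lemma gives $\norm{X_j-X_j^\circ}\le(C_A/\lambda)\norm{Y-X_j^\circ}$. Hence
\begin{equation}\label{cea}
\norm{E_j}\le(C_A/\lambda)^2\norm{A_{FF}Y+A_{FC}Z_j}.
\end{equation}
It suffices to exhibit a good $Y$ for each column.

\textbf{Step 2. Exceptional columns.}
With $\omega$ as in \eqref{q0}, take
\[
Y=-\omega\sum_{l=0}^{\ell-1}(I-\omega A_{FF})^lA_{FC}Z_j.
\]
This vector is supported in $\mathcal D_j$, and its residual is $(I-\omega A_{FF})^\ell A_{FC}Z_j$. So $\norm{E_j}\lesssim h^{s+d}$.

\textbf{Step 3. Regular columns.}
Let $j=(c,i)$ and $x_0=Hc$. We take Fourier transforms with the cell $c$ as origin and evaluate all symbols at $x_0$. If $u$ is supported in $c+Q_r$, then
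\[
(Au)(c+y')=\sum_{y\in Q_r}a_{y'-y}(x_0+Hy)\,u(c+y).
\]
Multiplication by $y^\beta$ corresponds to $(\ii\partial_\theta)^\beta$. Taylor's formula therefore gives
\begin{equation}\label{taylor}
\wh{Au}=\sum_{l=0}^{\kappa-1}H^l\mathcal L_l\wh u+O(H^s\norm u),\qquad
\mathcal L_l=\sum_{|\beta|=l}\frac{\partial_x^\beta\wh A}{\beta!}\,(\ii\partial_\theta)^\beta.
\end{equation}
Let $\mathbf e_i$ be the unit vector of type $i$. Define functions $u_0,\dots,u_{\kappa-1}$ of $\theta$ by
\begin{align*}
(u_0)_C&=\Phi^{2\kappa-1}\mathbf e_i,&(u_0)_F&=-\wh A_{FF}^{-1}\wh A_{FC}(u_0)_C,\\
(u_l)_C&=0,&(u_l)_F&=-\wh A_{FF}^{-1}\sum_{l'=1}^l(\mathcal L_{l'}u_{l-l'})_F\qquad(l\ge1).
\end{align*}
We show that they are trigonometric polynomials of degree at most $r$.

For $0\le e\le2\kappa-1$ let $\mathcal P_e$ consist of the functions $\Phi^ew$, where $w$ is a vector-valued trigonometric polynomial of degree at most $r-e|\I_F|$. The degrees of $\Phi$ and $\adj\wh A_{FF}$ are at most $|\I_F|$ and $|\I_F|-1$. So for $e\ge1$ we have $\mathcal P_e\subset\mathcal P_{e-1}$, and each of the following operations maps $\mathcal P_e$ into $\mathcal P_{e-1}$:
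\begin{itemize}
\item a first derivative in $\theta$;
\item the map $v\mapsto\wh A_{FF}^{-1}(Vv)_F=\Phi^{-1}\adj(\wh A_{FF})(Vv)_F$, where $V$ has degree at most one.
\end{itemize}
Thus $u_0\in\mathcal P_{2\kappa-2}$. We claim that $u_l\in\mathcal P_{2\kappa-2-2l}$. By induction, the term with index $l'\ge1$ starts in $\mathcal P_{2\kappa-2-2l+2l'}$ and undergoes $l'+1\le2l'$ of these operations, which proves the claim. The Fourier coefficients of $u_l$ are fixed polynomials in the entries of $\partial^\beta a_y(x_0)$, $|\beta|<\kappa$. They are therefore bounded.

Define $u$ by $\wh u=\sum_{l<\kappa}H^lu_l$. It is supported in $c+Q_r$, and $u_C=Z_j$. In the $F$-component of \eqref{taylor} all powers $H^l$ with $l<\kappa$ cancel. Hence $\norm{(Au)_F}\lesssim H^\kappa+H^s\lesssim h^s$ when $\kappa=\lceil s\rceil$. If the $a_y$ are constant, then \eqref{taylor} has no remainder and $(Au)_F=0$ already for $\kappa=1$. Taking $Y=u_F$ in \eqref{cea} gives $\norm{E_j}\lesssim h^s$.

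\textbf{Step 4. Summation.}
The regular columns of $E$ form a matrix with boundedly many nonzeros in each row and column, so its norm is $O(h^s)$. The exceptional columns form a matrix with Frobenius norm $O(N^{1/2}h^{s+d})=O(h^s)$. Finally $X=A_{FF}^{-1}(E-A_{FC}Z)$ is bounded.
\end{proof}

\begin{lemma}\label{lcost}
There are $O(h^{1-d})$ exceptional unknowns. For $R=P^T$ and for $R=(0,\,I)$, the matrices $P$ and $A_H$ have $O(N)$ nonzero entries and can be computed in $O(N)$ operations.
\end{lemma}
\begin{proof}
In both discretizations an exceptional unknown lies within $O(h)$ of the boundary of a subdomain or of an element of the fixed mesh. This gives the count. The regular columns of $P$ have $O(1)$ nonzeros per row and column, and each costs $O(1)$ operations. By (P1) the exceptional columns have $O(\ell^d)$ nonzeros per row and column, and each costs $O(\ell^{3d})$ operations. The total, including the product $RAP$, is $O(N+h^{1-d}\ell^{3d})=O(N)$.
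\end{proof}

\section{Stability and uniform convergence}\label{s6}

Because the defect has arbitrarily high order, any polynomial bound for $\rho$ is enough. Part (i) of the next lemma is a discrete counterpart of the result of Lafontaine, Spence and Wunsch \cite{LSW}. Its proof uses a triangularization argument of the kind in \cite{DS}.

\begin{lemma}\label{lstab}
{\rm(i)} Let $\alpha>0$. For each $h$ there is a set $\mathcal E_h\subset\mathbb R$ of measure at most $h^\alpha$ such that $\rho\lesssim h^{-(2d+2+\alpha)}$ for all $k\in[1,t_*/h]\setminus\mathcal E_h$.

{\rm(ii)} For finite differences with $O=\emptyset$ and $\eta$ independent of $x_1$, we have $\rho\lesssim h^{-8}$ for all $k\in[1,t_*/h]$.
\end{lemma}
\begin{proof}
(i) Put $K_M=M^{-1/2}KM^{-1/2}$, $B_M=M^{-1/2}BM^{-1/2}$ and
\[
\mathcal H=\begin{pmatrix}-\ii B_M&K_M^{1/2}\\K_M^{1/2}&0\end{pmatrix}.
\]
This matrix does not depend on $k$, and $\im\mathcal H:=(\mathcal H-\mathcal H^*)/2\ii\le0$. Let $\mathcal E_h$ be the set of $k$ for which $t=kh$ is within $\vartheta=h^{1+\alpha}/(4N)$ of one of its $2N$ eigenvalues. Its measure is at most $h^\alpha$.

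For other $k$ let $\mathcal G=(\mathcal H-t)^{-1}$. Then $\im\mathcal G=-\mathcal G^*(\im\mathcal H)\mathcal G\ge0$. In a Schur basis $\mathcal G=\mathcal G_0+U$, where $\mathcal G_0$ is diagonal with $\norm{\mathcal G_0}\le1/\vartheta$ and $U$ is strictly upper triangular. The off-diagonal part of $\im\mathcal G$ is $(U-U^*)/2\ii$. In the Frobenius norm this gives
\[
\norm U_{\rm Fr}\le\sqrt2\,\norm{\im\mathcal G}_{\rm Fr}\le\sqrt2\operatorname{tr}\im\mathcal G\le2\sqrt2\,N/\vartheta.
\]
Hence $\norm{\mathcal G}\le4N/\vartheta$. The upper left block of $\mathcal G$ is $tM^{1/2}A^{-1}M^{1/2}$. Since $t\ge h$, we obtain $\rho\lesssim N^2h^{-2-\alpha}$.

(ii) In the nodal basis $K-t^2M=K_1\otimes I+I\otimes K'$. Here $K'$ is real symmetric and $K_1$ is the Laplacian of the path with $n$ nodes. The eigenvalues $4\sin^2(j\pi/2n)$, $0\le j<n$, of $K_1$ are at least $4n^{-2}$ apart. Its normalized eigenvectors have first entry $n^{-1/2}$ or $(2/n)^{1/2}\cos(j\pi/2n)$, which is at least $n^{-3/2}$.

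For real $z$ split $v\in\mathbb C^n$ into its component along the eigenvector with eigenvalue nearest to $-z$ and a remainder $v'$. Then $\norm{v'}\le n^2\norm{(K_1+z)v}$, and the first component has norm at most $n^{3/2}(|v_1|+\norm{v'})$. So
\[
\norm v\lesssim n^{7/2}\big(|v_1|+\norm{(K_1+z)v}\big).
\]
Let $Au=f$. Then $(K-t^2M)u=f+\ii tBu$, and the imaginary part of $u^*Au$ gives $t\norm{B^{1/2}u}^2\le\norm f\norm u$. Apply the last display in an eigenbasis of $K'$. Since $B\ge1$ on the first layer of nodes,
\[
\norm u\lesssim n^{7/2}\big(\norm f+\norm{B^{1/2}u}\big)\le n^{7/2}\big(\norm f+(\norm f\norm u/t)^{1/2}\big).
\]
Thus $\norm u\lesssim n^7t^{-1}\norm f\le n^8\norm f$.
\end{proof}

We can now prove the main result. In what follows $P$ is the prolongation of Section~\ref{s5}, $h\le h_0$ for a constant $h_0$, and $1\le k\le t_*/h$.

\begin{theorem}\label{tmain}
Let $R=P^T$. If $A$ is invertible and $\rho h^{2s}$ is sufficiently small, then $A_H$ is invertible and
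\begin{equation}\label{main1}
\norm{e_m}\lesssim(1+\rho h^s)(q+C\rho h^{2s})^{m-1}\norm{e_0},\qquad m\ge1.
\end{equation}
In particular, $A$ and $A_H$ are invertible and
\begin{equation}\label{main2}
\norm{e_m}\lesssim(q+Ch^s)^{m-1}\norm{e_0},\qquad m\ge1,
\end{equation}
in each of the following cases:
\begin{itemize}
\item[\rm(i)] $s\ge2d+2+\alpha$ and $k\notin\mathcal E_h$, for either discretization;
\item[\rm(ii)] $s\ge8$, in the setting of Lemma~\ref{lstab}{\rm(ii)}, for every $k$.
\end{itemize}
The same estimates hold with $Ae_m$ and $Ae_0$ in place of $e_m$ and $e_0$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lZ} and \ref{lE}, Theorem~\ref{tabs} applies with $\eps=\wt\eps\lesssim h^s$. This gives \eqref{main1}. In cases (i) and (ii), Lemma~\ref{lstab} gives $\rho h^s\lesssim1$.
\end{proof}

The next theorem shows that the width in Theorem~\ref{twidth} is optimal.

\begin{theorem}\label{tmin}
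Consider finite differences with $\eta$ constant on each subdomain. Take $\kappa=1$ and $R=(0,\,I)$, so that the restriction is a cell average. At regular cells the stencil of $A_H$ has the symbol $\det\wh A$, which has width $2b^{d-1}$ in every direction. If the parameter $s$ in the definition of $\ell$ is at least $\max(9,\,2d+3+\alpha)$, then
\[
\norm{Ae_m}\lesssim(q+Ch)^{m-1}\norm{Ae_0},\qquad m\ge1,
\]
for $k\notin\mathcal E_h$. In the setting of Lemma~\ref{lstab}{\rm(ii)} this holds for every $k$.
\end{theorem}
\begin{proof}
The vector $u$ in Step 3 of Lemma~\ref{lE} solves \eqref{loc} exactly. So the regular columns of $P$ have the symbol $(-\adj(\wh A_{FF})\wh A_{FC},\,\Phi)$. Those of $A_H$ then have the symbol
\[
\Phi\,\big(\wh A_{CC}-\wh A_{CF}\wh A_{FF}^{-1}\wh A_{FC}\big)=\det\wh A.
\]
Its width follows from \eqref{norm}, since $\sigma$ has width $2$. Finally $\wt\eps=\norm{A_{FC}}\lesssim1$, and $\rho\eps\lesssim h$ by Lemmas~\ref{lE} and \ref{lstab}. Apply the second estimate in \eqref{abs}.
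\end{proof}

\begin{remark}
(a) For $\alpha=2$ the union of the sets $\mathcal E_h$ over all $h=1/n\le h_1$ has measure $O(h_1)$. A single set of wave numbers of arbitrarily small measure thus serves for all sufficiently fine grids.

(b) The large values of $s$ come only from the crude bounds of Lemma~\ref{lstab}. If $\rho\lesssim1/h$, which is the size expected without trapping at fixed $t$, then \eqref{main2} holds with $s=\kappa=1$. Piecewise Lipschitz media are then allowed.

(c) If $s$ is increased by one in Theorem~\ref{tmain}, then $\rho\eps\lesssim h$. For $t$ below a constant, Proposition~\ref{pjac} then gives uniform convergence with one Richardson step on all unknowns.

(d) The proof of \eqref{main1} uses only (P1)--(P3). If $\Phi$ is merely bounded away from zero, as can happen with absorbing layers, replace $\Phi$ by $|\Phi|^2$ and $\adj\wh A_{FF}$ by $\overline\Phi\adj\wh A_{FF}$, and double $r$. The proofs in Section~\ref{s5} are otherwise unchanged.
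\end{remark}

\section{An explicit example}\label{s7}

Take the five-point scheme on the unit square with $\eta=1$, no obstacle and $b=2$. Condition \eqref{nyq} reads $t_*<\sqrt2$, which allows $4.5$ fine points per wavelength. With $\mu=4-t^2$, formula \eqref{norm} gives the $13$-point coarse stencil
\[
\begin{bmatrix}
&&1&&\\
&-2&-2\mu^2&-2&\\
1&-2\mu^2&\mu^4-8\mu^2+4&-2\mu^2&1\\
&-2&-2\mu^2&-2&\\
&&1&&
\end{bmatrix}
\]
of total reduction \cite{ST}. Its symbol satisfies
\[
\frac{\tau(\theta)}{2\mu^2}=(4-2\cos\theta_1-2\cos\theta_2)-(kH)^2\Big(1-\frac{t^2}8\Big)+\frac2{\mu^2}(\cos\theta_1-\cos\theta_2)^2.
\]
The first two terms are the five-point scheme on the coarse grid with a real shift of the wave number. The shift makes the match exact along the diagonals. The last term is a fourth difference that makes it exact in every direction, and by Theorem~\ref{twidth} no nine-point stencil can achieve this.

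A regular column of $P$ is half the sum of four copies of
\[
\begin{bmatrix}
&&&-1&&&\\
&&1&-\mu&1&&\\
&1&2\mu&\mu^2-1&2\mu&1&\\
-1&-\mu&\mu^2-1&\mu^3-4\mu&\mu^2-1&-\mu&-1\\
&1&2\mu&\mu^2-1&2\mu&1&\\
&&1&-\mu&1&&\\
&&&-1&&&
\end{bmatrix},
\]
centred at the four nodes of the cell. This stencil is the product of the three factors with $j\ne0$ in \eqref{norm}.

The spectrum of $K_{FF}$ lies in $[2,8]$ and $\norm B\le2$. So $S=(5-t^2)^{-1}I$ gives
\[
q\le\frac{3+2t}{5-t^2},
\]
which is below $0.93$ at ten fine points per wavelength. By Theorem~\ref{tmin}, the cycle with $\nu$ such steps then has asymptotic convergence factor at most $0.93^\nu+O(1/k)$, with no exceptional wave numbers.

\section{Conclusion}\label{s8}

For two-grid methods with a fixed number of points per wavelength we have proved the following.
\begin{enumerate}
\item A dispersion mismatch $\delta$ costs at least $ck\delta$ iterations in the worst case. Local smoothing and Krylov acceleration cannot remove this cost.
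\item A scalar coarse stencil must have width at least $2b^{d-1}$ to avoid the mismatch. For the standard difference scheme in piecewise constant media this width suffices.
\item Uniform convergence is possible with $O(N)$ nonzeros and $O(N)$ assembly work in piecewise smooth media, for all wave numbers outside a set of small measure.
\end{enumerate}
These results concern the algebraic iteration. They do not reduce the discretization error of the fine grid, and they assume an exact coarse solve, whose cost is not counted. Unlike the Schwarz theories cited above, they require uniformly refined meshes and a fixed ratio $H/h$. For large $s$ the stencils are large and $h_0$ may be very small, and we have not tested the method numerically. It remains open whether the logarithmic stencils along boundaries and interfaces can be avoided.

\end{document}
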